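\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{definition}
\newtheorem{dis}[thm]{Discussion}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[Flat overrings and Noetherian sublocalizations]
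{Flat overrings and Noetherian sublocalizations \\ of an excellent domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 17pt

\begin{abstract}
Let $A$ be an excellent integral domain. If $A$ is normal, we prove that
every flat overring of $A$ is a directed union of finitely generated flat
overrings. We also prove in this case that all flat overrings are
well-centered if and only if all of them are localizations, if and only if
the divisor class group of $A$ is torsion. Without assuming normality, we
prove that an intersection of localizations of $A$ is Noetherian if and
only if it is flat over a finitely generated overring, and that a
non-Noetherian intersection exists if and only if some ring
$A[1/a]\cap A[1/b]$ is not finitely generated. These results answer two
questions of Heinzer and Roitman for the domains considered. A
two-dimensional normal Noetherian domain shows that both answers fail
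without excellence. We give an application to rings of invariants.
\end{abstract}

\maketitle

\section{Introduction.}

Rings are commutative with identity, and local rings are Noetherian. The
integral closure of a domain $A$ is written $A'$. The rings between $A$ and
its field of fractions are the {\it overrings} of $A$.

We use the terminology of Heinzer and Roitman \cite{HR}. A ring of
fractions of $A$ is a {\it localization}, and an intersection of
localizations is a {\it sublocalization}. An overring $B$ is {\it
well-centered} on $A$ if every element of $B$ has an associate in $A$, and
{\it almost well-centered} if every element has a power with an associate
in $A$. Localizations are flat and well-centered, and flat overrings are
sublocalizations.

Every overring of a Dedekind domain is flat and Noetherian. By a theorem of
Davis \cite{D}, Gilmer and Ohm \cite{GO} and Goldman \cite{Go}, all these
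overrings are localizations exactly when the class group is torsion. In
higher dimension a sublocalization can fail to be flat or Noetherian.
Heinzer and Roitman ask for which domains every flat overring is
well-centered \cite[Question 4.11]{HR}. They also ask for precise conditions
under which a Noetherian domain has a non-Noetherian sublocalization
\cite[\S2]{HR}. We answer the first question for normal excellent domains
and the second for all excellent domains, in every dimension and
characteristic.

Let $A$ be a normal excellent domain. Theorem \ref{classgroup} states that
every flat overring of $A$ is well-centered if and only if every flat
overring is a localization, if and only if $\Cl(A)$ is torsion. A torsion
class group is known to be sufficient \cite[Corollary 2.9]{HR}. The
difficulty in the converse is to produce enough flat overrings. The converse
is known when all sublocalizations are flat: in dimension one, for locally
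factorial rings \cite[Theorem 5.13]{AM}, and in dimension two by a theorem
going back to Nagata \cite{N1}, \cite{B1}. The same problem occurs in the
study of flat epimorphisms \cite{AM} and of globally perinormal domains
\cite{ES}. We also prove, in Theorem \ref{union}, that each flat overring of
$A$ is a directed union of finitely generated flat overrings.

Now let $A$ be any excellent domain. Theorem \ref{structure} states that a
sublocalization of $A$ is Noetherian if and only if it is flat over a
finitely generated $A$-subalgebra. Theorem \ref{answer} states that $A$ has
a non-Noetherian sublocalization if and only if one of the rings
$A[1/a]\cap A[1/b]$ is not finitely generated over $A$. These rings are the
ideal transforms of Nagata \cite{N1}. Rees \cite{Re} showed that they need
not be finitely generated. Their Noetherian property in dimension two is
studied in \cite{He}, \cite{EHKR} and \cite{B1}.

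The common source of these results is Theorem \ref{control}. It says that
the obstructions to flatness, for all sublocalizations of a normal excellent
domain at once, lie in a single finite-dimensional vector space. Its proof
uses the notion of a numerically Cartier divisor, which goes back to Mumford
for surfaces and is developed in characteristic zero in \cite{BFFU}.
Gabber's local uniformization takes the place of resolution of
singularities.

Excellence cannot be omitted from either answer. Example \ref{nonexc} is a
two-dimensional normal local domain with class group $\mathbb Z$ whose flat
overrings are all localizations. Its sublocalizations are all Noetherian,
although some of its ideal transforms are not finitely generated. In \S5 we
apply our results to show that a ring of invariants over an excellent ring
is finitely generated as soon as it is Noetherian.

\section{A finiteness theorem for sublocalizations.}

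\begin{dis}\label{basic}
Let $A$ be a Noetherian domain. The following standard facts are used
throughout.

(1) By Richman \cite{Ri}, an overring $B$ is flat if and only if
$B_M=A_{M\cap A}$ for each maximal ideal $M$ of $B$, if and only if each
$\q\in\Spec A$ satisfies $\q B=B$ or $B\subseteq A_\q$. A flat overring is
Noetherian and is flat over every intermediate ring. If it is integral over
$A$, it equals $A$.

(2) The {\it transform} of a nonzero ideal $I$ is
$T(I)=\bigcup_n(A:I^n)=\bigcap_{\q\not\supseteq I}A_\q$. It is the ring of
sections over $\Spec A\setminus V(I)$, and this ring of sections commutes
with flat base change. As in \cite{B2}, we call $I$ {\it coaffine} if
$\Spec A\setminus V(I)$ is affine. This is equivalent to $IT(I)=T(I)$. In
that case $T(I)$ is flat and finitely generated over $A$. Moreover, for each
Noetherian $A$-algebra $C$ the minimal primes of $IC$ then have height at
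most one, because $\Spec C\setminus V(IC)$ is affine.

(3) Suppose that $A$ is normal, and let $X^1(A)$ be its set of height-one
primes. We say that $P\in X^1(A)$ is {\it lost} in an overring $B$ if
$B\not\subseteq A_P$, and we write $\LL(B)$ for the set of lost primes. The
map $\LL$ is a bijection from the sublocalizations of $A$ to the subsets of
$X^1(A)$. A sublocalization $B$ is a Krull domain whose essential valuation
rings are the $A_P$ with $P\notin\LL(B)$; see \cite[\S3]{Fo}. For such $P$ we
put $P_B=PA_P\cap B$. It follows that for $b\in B$, no height-one prime of
$B$ contains $(A:_Ab)$. Localizations of $B$ are again sublocalizations of
$A$. The ring $B$ is an ideal transform if and only if $\LL(B)$ is finite.
By (1), $B$ is flat if and only if $PB=B$ for all $P\in\LL(B)$. Since
$T(P)\subseteq B$ for these $P$, the ring $B$ is flat whenever all primes in
$\LL(B)$ are coaffine.

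(4) Domains essentially of finite type over an excellent ring are excellent.
An excellent domain has finite integral closure and open regular locus, and
it satisfies the dimension formula. The completion of a normal excellent
local domain is a normal domain.
\end{dis}

\begin{dis}\label{num}
Let $Z$ be a projective scheme over a Noetherian ring. An invertible sheaf
or Cartier divisor on $Z$ is {\it numerically trivial} if it has degree zero
on every curve in every fibre. We need the following results of Keeler
\cite[\S2, Theorems 1.4 and 1.5]{Ke}, which extend theorems of Kleiman and
Fujita.

(1) Numerical triviality is preserved by pullback and base change. The
product of an ample sheaf and a numerically trivial sheaf is ample.

(2) The quotient of $\Pic Z$ by the numerically trivial classes is finitely
generated.

(3) There is an ample sheaf $\HH$ such that $H^1(Z,\HH\otimes\mathcal M)=0$
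for every numerically trivial $\mathcal M$.
\end{dis}

\begin{lem}\label{affine}
Let $X$ be a Noetherian affine scheme, $U\subseteq X$ an open subset, and
$f:Z\to X$ a projective surjective morphism. If $f^{-1}(U)$ is the
nonvanishing locus of a section of a numerically trivial invertible sheaf
$\mathcal M$, then $U$ is affine.
\end{lem}

\begin{proof}
The hypothesis passes to closed subschemes of $X$. By Noetherian induction
we may assume that $U\cap X_0$ is affine for every proper closed subscheme
$X_0$. A Noetherian scheme is affine if its reduced irreducible components
are, so we may assume that $X$ is integral. Replacing $Z$ by the closure of
a closed point of the generic fibre, we may assume that $Z$ is integral and
$f$ is generically finite.

Take $\HH$ as in Discussion \ref{num}(3). Then
$$
H^1(U,f_*\HH)\subseteq H^1(f^{-1}(U),\HH)
=\varinjlim_n H^1(Z,\HH\otimes\mathcal M^n)=0 .
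$$
The coherent sheaf $f_*\HH$ is torsion-free of some rank $r\ge1$. Hence for
each nonzero coherent ideal sheaf $\mathcal I$ on $X$ there is an injection
$f_*\HH\to\mathcal I^{\oplus r}$ with torsion cokernel. The cokernel is a
sheaf on a proper closed subscheme, so its $H^1$ over $U$ vanishes. Therefore
$H^1(U,\mathcal I)=0$, and $U$ is affine by Serre's criterion.
\end{proof}

By an {\it alteration} we mean a projective, surjective, generically finite
morphism from a normal integral scheme. The next proof contains a form of
the negativity lemma \cite[Lemma 3.39]{KM}.

\begin{prop}\label{coaffine}
Let $R$ be a normal Noetherian domain, $P\in X^1(R)$, and $f:Z\to\Spec R$ an
alteration. Let $D$ be a numerically trivial Cartier divisor on $Z$. Assume
that a prime divisor of $Z$ lying over a prime $Q\in X^1(R)$ has positive
coefficient in $D$ if $Q=P$, and coefficient zero if $Q\ne P$. Then $P$ is
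coaffine.
\end{prop}

\begin{proof}
The ring $\overline R=\Gamma(Z,\OO_Z)$ is normal and finite over $R$, so its
height-one primes lie over height-one primes of $R$. The morphism
$Z\to\Spec\overline R$ is birational, has connected fibres, and is an
isomorphism over the height-one primes.

We first show that $D\ge0$. Since $f$ is generically finite, every
invertible sheaf on $Z$ has a nonzero section. Thus there is an effective
Cartier divisor $E$ with $-E$ ample. Given $n\ge1$, choose $m\ge1$ such that
$\OO_Z(-m(nD+E))$ is generated by its global sections. These sections are
rational functions without poles at the height-one primes of $\overline R$,
so they belong to $\overline R$. Hence $nD+E\ge0$. As $n$ is arbitrary,
$D\ge0$.

For $0\ne a\in P$, the same argument applies to $-D$ over $R[1/a]$. Therefore
$\Supp D\subseteq f^{-1}(V(P))$. Conversely, let $\q$ be a prime of
$\overline R$ containing $P$, and let $F\subseteq Z$ be the fibre over $\q$.
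By going down, $\q$ contains a prime lying over $P$. The corresponding prime
divisor of $Z$ lies in $\Supp D$ and meets $F$. If $F\not\subseteq\Supp D$,
then the connected projective scheme $F$ contains an irreducible curve that
meets $\Supp D$ without lying in it. The degree of $D$ on this curve is
positive, a contradiction. Thus $\Supp D=f^{-1}(V(P))$, and Lemma
\ref{affine} applies.
\end{proof}

\begin{thm}\label{control}
Let $A$ be a normal excellent domain. There is a map $P\mapsto[P]$ from
$X^1(A)$ to a finite-dimensional $\mathbb Q$-vector space with the following
property. Let $C$ be a sublocalization of $A$ that is essentially of finite
type over $A$, and let $P\in X^1(A)\setminus\LL(C)$. If $[P]$ is in the span
of $\{[Q]:Q\in\LL(C)\}$, then $P_C$ is coaffine.
\end{thm}

\begin{proof}
Put $X=\Spec A$. By Gabber's weak local uniformization theorem, $X$ is
covered in the alteration topology by finitely many regular schemes
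\cite[Exp.~VII, Th\'eor\`eme 1.1]{ILO}. We put this covering in the standard
form of \cite[Exp.~II, \S3]{ILO}, and apply Chow's lemma and normalization.
The result is an alteration $\pi:Y\to X$, a finite open cover
$Y=\bigcup Y_i$, and factorizations $Y_i\to X_i\to X$ of $\pi$. Here each
$X_i$ is regular, integral, and generically finite and of finite type over
$X$. In particular $Y_i\to X_i$ is dominant.

Let $U$ be the regular locus of $X$; it contains $X^1(A)$. Let $\Delta$ be a
Weil divisor on $X$. Pull back the Cartier divisor $\Delta|_U$ to the
preimage of $U$ in $X_i$, and take its closure in $X_i$. This is a Cartier
divisor, since $X_i$ is regular. Let $\Delta_i$ be its pullback to $Y_i$.
The map $\Delta\mapsto\Delta_i$ is additive.

On the normal scheme $Y_i\cap Y_j$, the difference $\Delta_i-\Delta_j$ is a
combination of the finitely many prime divisors that do not meet
$\pi^{-1}(U)$. Hence the divisors $\Delta$ for which all these differences
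vanish form a subgroup $G_1$ with $\Div(X)/G_1$ finitely generated. For
$\Delta\in G_1$ the $\Delta_i$ glue to a Cartier divisor $\Delta_Y$. Let $G$
be the group of those $\Delta\in G_1$ for which $\Delta_Y$ is numerically
trivial. By Discussion \ref{num}(2), $\Div(X)/G$ is finitely generated.
Define $[P]$ to be the class of $P$ in $(\Div(X)/G)\otimes\mathbb Q$.

Let $C$ and $P$ be as in the statement. Then $G$ contains a divisor
$\Delta=nP+\sum n_jQ_j$ with $n>0$ and $Q_j\in\LL(C)$. Let $Z$ be the
normalization of the component of $Y\times_X\Spec C$ that dominates
$\Spec C$. Then $Z\to\Spec C$ is an alteration, and the pullback $D$ of
$\Delta_Y$ to $Z$ is numerically trivial. The local ring of $C$ at a
height-one prime is $A_Q$ for some $Q\notin\LL(C)$. Over this ring $Z$
coincides with $Y$, and $D$ coincides with the pullback of $nP$. By
Proposition \ref{coaffine}, $P_C$ is coaffine.
\end{proof}

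We fix such a map for each normal excellent domain. Every set
$\mathcal D\subseteq X^1(A)$ has a finite subset whose classes span the same
subspace as the classes of all members of $\mathcal D$. We call it a {\it
spanning subset} of $\mathcal D$.

\section{Flat overrings and the divisor class group.}

\begin{thm}\label{union}
Every flat overring $B$ of a normal excellent domain $A$ is a directed union
of finitely generated flat overrings of $A$.
\end{thm}

\begin{proof}
For a finite set $\mathcal E\subseteq\LL(B)$, let $T_{\mathcal E}$ be the
transform of $\prod_{P\in\mathcal E}P$. Then $B$ is the directed union of the
$T_{\mathcal E}$. Let $\F$ be a spanning subset of $\LL(B)$. Since $B$ is
flat, $QB=B$ for $Q\in\F$. Hence for all large $\mathcal E$, the ring
$T=T_{\mathcal E}$ satisfies $QT=T$ for each $Q\in\F$.

Suppose that a prime $M$ of such a ring $T$ contains some $P\in\mathcal E$,
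and put $\q=M\cap A$. No member of $\F$ is contained in $\q$, so
$\F\subseteq\LL(A_\q)$. By Theorem \ref{control}, $PA_\q$ is coaffine. Thus
$P$ generates the unit ideal of $T(PA_\q)\subseteq T_M$, a contradiction. It
follows that $\prod_{P\in\mathcal E}P$ is coaffine, so $T$ is flat and
finitely generated.
\end{proof}

\begin{exmp}
A non-normal affine domain $A$ with a flat overring $B\ne A$ that contains
no finitely generated flat overring other than $A$.
\end{exmp}

Let $A=\{f\in\mathbb C[t,y]:f(t,0)=f(t,1)\}$, so that $A'=\mathbb C[t,y]$. Let
$\Sigma$ be the multiplicative set generated by the elements $t+y-n$ with
$n\in\mathbb Z$, and put $B=\{f\in A'_\Sigma:f(t,0)=f(t,1)\}$. Then
$A'_\Sigma=B+By$ and $A'\cap B=A$. If one prime of $A'$ over a given prime of
$A$ avoids $\Sigma$, then all of them do. For a prime $M$ of $B$, lying over
therefore gives $A'_\Sigma\subseteq A'_{A\setminus M}$, whence
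$B\subseteq A_{M\cap A}$. So $B$ is flat.

Let $C\subseteq B$ be a finitely generated flat overring. Then
$\Spec(C\otimes_AA')$ is the complement in the plane of finitely many of the
lines $t+y=n$. It is also the preimage of a subset of $\Spec A$, so it
contains $(n,0)$ if and only if it contains $(n,1)$. Hence no line is
removed, and $C\subseteq A'\cap B=A$. \qed

\medskip

To construct flat overrings we need prime divisors in prescribed classes. We
obtain them from Theorem \ref{control} and the following form of Bertini's
theorem over the residue field.

\begin{lem}\label{bertini}
Let $E$ be a projective scheme over a field $k$ whose irreducible components
have dimension at least two, and let $\HH$ be ample on $E$. Let $\Sigma$ and
$\Sigma'$ be disjoint finite sets of closed points. For arbitrarily large $n$
there is a section of $\HH^n$ that vanishes to order exactly one at each
point of $\Sigma$, vanishes at no point of $\Sigma'$, and cuts out an
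irreducible proper subset of each component of $E$.
\end{lem}

\begin{proof}
Enlarge $\Sigma'$ so that it meets every component, and embed $E$ in
$\mathbb P^r_k$ by a power of $\HH$. It suffices to find a form that
satisfies the conditions at $\Sigma\cup\Sigma'$ and cuts out an irreducible
subset of each component of $E_{\overline k}$.

If $k$ is finite, the forms with the first property have positive density.
Those with the second have density one, by Charles and Poonen
\cite[Theorems 1.1 and 1.2]{CP}.

Let $k$ be infinite. In large degree, the forms vanishing on $\Sigma$ define
an immersion of $\mathbb P^r_k\setminus\Sigma$, and a general such form has
the first property. By \cite[Th\'eor\`eme 6.3]{J}, its zero set on each
component of $E_{\overline k}$ is irreducible away from the finite base
locus. This zero set has no isolated points, so it is irreducible.
\end{proof}

\begin{thm}\label{prime}
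Let $(R,\m)$ be a normal excellent local domain of dimension $d\ge3$, and let
$c\in\Cl(R)$ have infinite order. Then some nonzero multiple of $c$ is the
class of a coaffine height-one prime.
\end{thm}

\begin{proof}
Let $I\subseteq R$ be a divisorial ideal of class $c$. Put $J=II^{-1}$ and
$\mathfrak a=\m JI$. Let $Y$ be the normalized blowup of $\mathfrak a$. The
sheaf $\HH=\mathfrak a\OO_Y$ is ample, and $\m\OO_Y$ is invertible. The local
rings of $Y$ at closed points have dimension $d$. Thus the closed fibre $E$
is a Cartier divisor whose components $E_1,\dots,E_t$ are projective
varieties of dimension $d-1$ over $R/\m$.

Call two distinct components {\it adjacent} if their intersection contains a
curve. The resulting graph is connected. Indeed, $E$ is connected because $R$
is normal. Moreover, at each closed point $z$ the punctured spectrum of
$\OO_{E,z}$ is connected, by Grothendieck's connectedness theorem
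\cite[Exp.~XIII, Th\'eor\`eme 2.1]{Gr}, since the completion of $\OO_{Y,z}$ is
a domain of dimension at least three.

For each adjacent pair choose an irreducible curve
$\Gamma_{ij}\subseteq E_i\cap E_j$. We claim that all but finitely many closed
points $z\in\Gamma_{ij}$ have the following property.
\begin{enumerate}
\item[($*$)] Every prime divisor of $Y$ that contains $z$ but not
$\Gamma_{ij}$ meets each of $E_i$ and $E_j$ in dimension at least $d-2$.
\end{enumerate}
To see this, take an affine open set $\Spec C\subseteq Y$ that meets
$\Gamma_{ij}$. Let $\F$ be a spanning subset of the set of prime divisors of
$\Spec C$ that do not contain the generic point of $\Gamma_{ij}$. Almost all
$z\in\Gamma_{ij}$ lie in $\Spec C$ and on no member of $\F$. For such $z$,
Theorem \ref{control} shows that a divisor as in ($*$) has a coaffine ideal
in $\OO_{Y,z}$. The extensions of this ideal to $\OO_{E_i,z}$ and
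$\OO_{E_j,z}$ have height at most one. This proves the claim.

Choose distinct closed points as follows: for each adjacent pair, a point
$z_{ij}\in\Gamma_{ij}$ satisfying ($*$) and a second point
$z'_{ij}\in\Gamma_{ij}$; and a point $z_0\in E$ at which $Y$ is regular. For
large $n$, the sections of $\HH^n$ over $E$ lift to $Y$. By Lemma
\ref{bertini} there is $s\in\Gamma(Y,\HH^n)$ whose divisor of zeros $D$ has
these properties: it contains $z_0$ and is regular there, it contains every
$z_{ij}$ and no $z'_{ij}$, and each $D\cap E_i$ is irreducible of dimension
$d-2$.

Let $D_1$ be an irreducible component of $D$. It meets the Cartier divisor
$E$ in dimension $d-2$, so it contains $D\cap E_i$ for some $i$. If $E_j$ is
adjacent to $E_i$, then $D_1$ contains $z_{ij}$ but not $\Gamma_{ij}$. By
($*$), $D_1$ contains $D\cap E_j$. Since the graph is connected, $D_1$
contains $D\cap E$, and in particular $z_0$. As $D$ is regular at $z_0$, it
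follows that $D$ is a prime divisor.

At a height-one prime $Q$ of $R$ we have $v_Q(\mathfrak a)=v_Q(I)$. Since
$nc\ne0$, the divisor $D$ must lie over a height-one prime $P$, and
$$
v_P(s)=nv_P(I)+1,\qquad v_Q(s)=nv_Q(I)\quad\text{for }Q\ne P .
$$
Thus $P$ has class $-nc$. With $T=T(P)$, we also get $s^{-1}I^n\subseteq T$
and $s(I^{-1})^n\subseteq P$. Hence $J^n\subseteq PT$. Now $s$ lies in
$\Gamma(Y,\HH^n)$, the integral closure of $\mathfrak a^n$, so it satisfies an
equation $s^r+a_1s^{r-1}+\dots+a_r=0$ with $a_i\in(J^nI^n)^i$. Division by
$s^r$ gives $1\in JT$. Therefore $PT=T$.
\end{proof}

\begin{thm}\label{classgroup}
Let $A$ be a normal excellent domain. The following are equivalent.
\begin{enumerate}
\item $\Cl(A)$ is a torsion group.
\item Every flat overring of $A$ is a localization of $A$.
\item Every flat overring of $A$ is well-centered on $A$.
\item Every finitely generated flat overring of $A$ is almost well-centered
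on $A$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from \cite[Corollary 2.9]{HR}, and
$(2)\Rightarrow(3)\Rightarrow(4)$ is clear. Assume that $\Cl(A)$ is not
torsion. We claim that some ring $C=A[1/g]$ has a coaffine height-one prime
$P$ whose class has infinite order.

If all the groups $\Cl(A_\q)$ are torsion, then each height-one prime is
locally the radical of a principal ideal, and so is coaffine. In this case
take $C=A$.

Otherwise some $R=A_\q$ has a class of infinite order. It suffices to find a
prime of the required kind in $R$, because the equation $PT(P)=T(P)$ then
holds after inverting one element $g\notin\q$. If $\dim R\ge3$, apply Theorem
\ref{prime}. If $\dim R=2$, every height-one prime $P$ is coaffine. This is
Nagata's theorem, and it also follows from Proposition \ref{coaffine}. Indeed,
$R$ has a resolution of singularities \cite{L}. The intersection matrix of
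the exceptional curves is negative definite, so a positive multiple of the
strict transform of $P$ becomes numerically trivial after adding an
exceptional divisor. This proves the claim.

The transform $B=T(P)$ of $C$ is a finitely generated flat overring of $A$. We
conclude as in \cite[Discussion 4.12]{HR}. The divisor on $C$ of a unit of $B$
is a multiple of $P$, so it is zero. Thus $B$ and $C$ have the same units. If
$b\in B\setminus C$, then no power of $b$ lies in $C$, so no power of $b$ has
an associate in $A$. Hence (4) fails.
\end{proof}

The next example uses the fact that the complement of a curve is not affine
if the curve misses an analytic branch; compare \cite{B1}.

\begin{exmp}\label{nonexc}
A two-dimensional normal local domain $R$ with $\Cl(R)\cong\mathbb Z$ such
that every flat overring of $R$ is a localization.
\end{exmp}

Let $\Lambda=\mathbb C[[x,u,v]]/(uv)$. Charters and Loepp
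\cite[Theorem 3.1]{CL} prove that a finite set of nonmaximal primes of a
complete local $\mathbb Q$-algebra is the generic formal fibre of a local
domain with that completion, provided that the set contains the associated
primes and is closed under generization. Hence there is a local domain $R_0$
with completion $\Lambda$ and $(u,v)\cap R_0=0$. The ring $\Lambda$ is
Cohen--Macaulay and is regular outside $V(u,v)$, so $R_0$ is normal by Serre's
criterion. Let $R$ be its Henselization. This is a normal local domain with
completion $\Lambda$. It is algebraic over $R_0$, so $(u,v)\cap R=0$.

Put $\Lambda_1=\Lambda/(u)$ and $\Lambda_2=\Lambda/(v)$. The punctured spectrum
$U$ of $\Lambda$ is obtained by gluing the punctured spectra of these two
regular rings along $\Spec\mathbb C((x))$. Hence
$$
\Pic U=\mathbb C((x))^*/\mathbb C[[x]]^*=\mathbb Z .
$$
A divisorial ideal $I$ of $R$ defines an invertible sheaf on $U$ whose module
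of sections is $I\Lambda$. If this sheaf is trivial, then $I$ is principal. We
obtain an injection $\deg:\Cl(R)\to\mathbb Z$.

Let $P\in X^1(R)$. The minimal primes of the completion of the one-dimensional
domain $R/P$ correspond to the maximal ideals of its integral closure
\cite{Ka}. As $R/P$ is Henselian, $V(P\Lambda)$ is an irreducible curve. It is
not $V(u,v)$, so it lies on one branch $\Spec\Lambda_i$ and meets the other
only in the closed point. If it lies on the first branch, the sheaf of $P$ is
generated there by a nonunit $f\in\Lambda_1$, and on the second branch by $1$.
With the appropriate choice of sign, $\deg P$ is then the order of $f$ in
$\Lambda/(u,v)=\mathbb C[[x]]$, which is positive. Likewise $\deg P<0$ on the
second branch. In particular $\Cl(R)\cong\mathbb Z$.

Let $B\ne R$ be a sublocalization. Suppose that all primes of $\LL(B)$ lie on
the same branch, say the first. For $b\in B$, no height-one prime of
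$\Lambda_2$ contains $(R:_Rb)$. Hence $B\subseteq\Lambda_2$, so $PB\ne B$ for
$P\in\LL(B)$, and $B$ is not flat. Thus if $B$ is flat, then for each
$P\in\LL(B)$ there is $Q\in\LL(B)$ whose degree has the opposite sign. Some
positive combination of $P$ and $Q$ is the divisor of an element $a_P\in R$.
Then $B$ is the localization obtained by inverting all the $a_P$. \qed

\section{When a sublocalization is Noetherian.}

We first show that the local rings of a Noetherian sublocalization of a normal
excellent domain are essentially of finite type. Theorem \ref{control} then
gives the global statement. The local argument rests on the following lifting
property.

\begin{lem}\label{rigid}
Let $S$ be an overring of a domain $R$, and let $N\supseteq S$ be a normal
Noetherian domain. Assume:
\begin{enumerate}
\item[($\dagger$)] for each $s\in S$, no height-one prime of $N$ contains
$(R:_Rs)$.
\end{enumerate}
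Let $E\to S$ be a surjection of $R$-algebras whose kernel has square zero and
is isomorphic to $N$ as an $S$-module. Then $E\to S$ has an $R$-algebra
section. In particular, every derivation $R\to N$ extends to $S$.
\end{lem}

\begin{proof}
Let $\tilde s\in E$ be a lift of $s\in S$. The map
$a\mapsto a\tilde s-(as)1_E$ from $(R:_Rs)$ to $N$ is $R$-linear. It is
therefore multiplication by an element $y$ of the field of fractions of $N$,
and $y\in N$ by ($\dagger$). Put $\sigma(s)=\tilde s-y$. Then
$a\sigma(s)=(as)1_E$ for all $a\in(R:_Rs)$. For $s,t\in S$, the elements
$\sigma(s+t)-\sigma(s)-\sigma(t)$ and $\sigma(st)-\sigma(s)\sigma(t)$ of $N$
are killed by $(R:_Rs)(R:_Rt)$, so they are zero. Thus $\sigma$ is the
required section.

Given a derivation $\delta:R\to N$, apply this to the trivial extension
$S\ltimes N$, made into an $R$-algebra by $r\mapsto(r,\delta r)$.
\end{proof}

\begin{prop}\label{formal}
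Let $(R,\m)$ be a local domain and let $S$ be a local overring with maximal
ideal $\m S$. Put $k=R/\m$ and $l=S/\m S$. Assume that {\rm($\dagger$)} holds
for a normal domain $N\supseteq S$ that is a finite $\widehat S$-algebra.
\begin{enumerate}
\item The $l$-vector space $\Omega_{l/k}$ has finite dimension.
\item If $\Omega_{l/k}=0$, there is a nonzero $e\in\widehat R$ such that
$ea\in b\widehat R$ whenever $a,b\in R$, $b\ne0$ and $a/b\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x_1,\dots,x_n\in R$ generate $\m$. By Cohen's theorem,
$$
\widehat R=W[[X_1,\dots,X_n]]/(f_1,\dots,f_r),\qquad X_i\mapsto x_i,
$$
where $W$ is either $k$ or a Cohen ring of $k$. Put
$\overline N=N/\m N\ne0$. Since $W$ is formally smooth over $\mathbb Z$ for
its adic topology and $N$ is complete, the map
$\Der(W,N)\to\Der(k,\overline N)$ is onto.

Extend each $\delta\in\Der(W,N)$ to $W[[X]]$ by applying it to the
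coefficients. Let $\mathcal D_0$ be the kernel of the $\widehat S$-linear map
$\delta\mapsto(\delta f_1,\dots,\delta f_r)\in N^r$. Then
$\Der(W,N)/\mathcal D_0$ is a finite $\widehat S$-module. Each
$\delta\in\mathcal D_0$ gives a derivation $R\to N$ that kills the $x_i$. By
Lemma \ref{rigid} it extends to $S$. The extension maps $\m S$ into $\m N$, so
it induces a derivation $l\to\overline N$. It follows that the restriction map
$$
\Der(l,\overline N)\longrightarrow\Der(k,\overline N)
$$
has a finite-dimensional cokernel. This cokernel is
$\Hom_l(\Gamma_{l/k},\overline N)$, where $\Gamma_{l/k}$ is the kernel of
$l\otimes_k\Omega_k\to\Omega_l$. Thus $\Gamma_{l/k}$ has finite dimension.

Let $l_1\subseteq l$ be a finitely generated field extension of $k$. Cartier's
equality and the dimension inequality \cite[Theorems 26.10 and 15.5]{M} give
$$
\dim\Omega_{l_1/k}=\trdeg(l_1/k)+\dim\Gamma_{l_1/k}\le\dim R+\dim\Gamma_{l/k}.
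$$
The direct limit $\Omega_{l/k}=\varinjlim\, l\otimes_{l_1}\Omega_{l_1/k}$
satisfies the same bound.

(2) By \cite[Theorem 1.1]{AFH}, the map $R\to\widehat S$ factors through a
surjection $\pi:F\to\widehat S$, where $F$ is a complete local ring, flat over
$R$, with $F/\m F$ regular. Since $\m$ generates the maximal ideal of
$\widehat S$, a regular system of parameters of $F/\m F$ can be lifted to
$\ker\pi$. Dividing by these lifts preserves flatness
\cite[Corollary to Theorem 22.5]{M}. So we may assume that $F/\m F=l$.

Every $R$-derivation $F\to N$ is zero. Indeed, let $M$ be the $F$-submodule
generated by its image. The induced derivation into $M/\m M$ factors through
$\Omega_{l/k}=0$. Hence $M=\m M$, and $M=0$ by Nakayama's lemma.

Put $J=\ker\pi$. We show that $\Hom_F(J,N)=0$. Given $\psi:J\to N$, form the
ring
$$
E=(F\ltimes N)/\{(j,-\psi(j)):j\in J\}.
$$
It is a square-zero extension of $\widehat S$ by $N$. The natural map
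$\iota:F\to E$ restricts to $\psi$ on $J$. Lemma \ref{rigid}, applied to the
preimage of $S$ in $E$, gives an $R$-algebra map $S\to E$ lifting
$S\to\widehat S$. As $E$ is finite over $F$, it is $\m$-adically complete.
Hence this map extends to a section $\sigma:\widehat S\to E$. Now
$\iota-\sigma\pi$ is an $R$-derivation $F\to N$ whose restriction to $J$ is
$\psi$. Therefore $\psi=0$.

Since $\Ass\Hom_F(J,N)=\Supp J\cap\Ass N$, the support of $J$ is not all of
$\Spec F$. Choose $0\ne c\in F$ with $cJ=0$. If $a/b\in S$, then $a\in bF+J$,
so $ca\in bF$. By flatness, lifts to $F$ of a $k$-basis of $l$ form a basis of
$F/\m^iF$ over $R/\m^i$ for every $i$. The coordinates define $R$-linear maps
$F\to\widehat R$ whose kernels intersect in zero. Choose such a map $\lambda$
with $\lambda(c)\ne0$, and put $e=\lambda(c)$.
\end{proof}

\begin{prop}\label{local}
Let $B$ be a sublocalization of a normal excellent domain $A$. Assume that $B$
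is integral over a Noetherian overring $D$ of $A$. Then $B_Q$ is essentially
of finite type over $A$ for every $Q\in\Spec B$.
\end{prop}

\begin{proof}
We have $B=D'$, so only finitely many primes of $B$ lie over $Q\cap D$
\cite[(33.10)]{N2}. Adjoin to $D$ an element of $Q$ that belongs to none of the
others. Then $S=D_{Q\cap D}$ has integral closure $B_Q$. Let $\p$ be a minimal
prime of $\widehat S$ and put $N=(\widehat S/\p)'$. This is a finite
$\widehat S$-algebra containing $S$.

Let $s\in S$ and $I=(A:_As)$. We claim that no height-one prime of $N$ contains
$I$. Suppose that one does. Let $\q$ be its contraction to $\widehat S$, and
put $H=\widehat S_\q$. By the dimension formula $\dim H/\p H=1$. Hence $\p H$
is an open and closed point of $\Spec H\setminus V(IH)$. Thus $H_{\p H}$ is a
direct factor of the ring of sections $T(IS)\otimes_SH$. By Discussion
\ref{basic}(3) we have $T(IS)\subseteq B_Q$, so this ring of sections is
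integral over $H$. Then the field of fractions of $H/\p H$ is integral over
$H/\p H$, which is absurd. This proves the claim. Consequently ($\dagger$)
holds for every ring $R$ between $A$ and $S$.

Choose a finitely generated $A$-subalgebra of $S$ containing generators of the
maximal ideal of $S$. Let $(R,\m)$ be its localization dominated by $S$. By
Proposition \ref{formal}(1), after adjoining finitely many more elements of $S$
we may assume that $\Omega_{l/k}=0$. Take $e$ as in Proposition
\ref{formal}(2).

The ring $\widehat R$ embeds in
$\widehat R\otimes_RR'=\prod_\n\widehat{R'_\n}$, where $\n$ runs over the
maximal ideals of $R'$. Choose $\n$ such that $e$ is nonzero in the normal
domain $\widehat{R'_\n}$. If $a/b\in S$, then $e(a/b)^j\in\widehat{R'_\n}$ for
all $j$. Hence $a\in b\widehat{R'_\n}$, and so $a/b\in R'_\n$. We conclude that
$R'\subseteq B_Q\subseteq R'_\n$. The center of $R'_\n$ on $B_Q$ contains
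$\m S$, so it is the maximal ideal of $B_Q$. Therefore $B_Q=R'_\n$.
\end{proof}

\begin{thm}\label{normal}
Let $B$ be a sublocalization of a normal excellent domain $A$. The following
are equivalent.
\begin{enumerate}
\item $B$ is Noetherian.
\item $B_M$ is Noetherian for every maximal ideal $M$ of $B$.
\item $B$ is flat over a finitely generated $A$-subalgebra.
\item $B$ is a directed union of finitely generated ideal transforms of $A$.
\end{enumerate}
An ideal transform with these properties is finitely generated over $A$.
\end{thm}

\begin{proof}
Clearly $(3)\Rightarrow(1)\Rightarrow(2)$. Let $\F$ be a spanning subset of
$\LL(B)$.

$(2)\Rightarrow(3)$: Let $M$ be a maximal ideal of $B$. By Proposition
\ref{local}, applied to $B_M$, there is a normal finitely generated
$A$-subalgebra $C\subseteq B$ with $C_{M\cap C}=B_M$. Choose a nonzero $a\in A$
that belongs to all members of $\F$ and satisfies $C[1/a]=A[1/a]$. Choose
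$g\in C\setminus M$ in all the height-one primes of $C$ that contain $a$ and
are not contained in $M$.

Each essential valuation ring of $C[1/g]$ is one of $A[1/a]$ or one of $B_M$.
Hence $C[1/g]$ is a sublocalization of $A$ in which all members of $\F$ are
lost. The height-one primes of $C[1/g]$ that are lost in $B[1/g]$ come from
$\LL(B)$, so they are coaffine by Theorem \ref{control}. Thus $B[1/g]$ is flat
over $C$. As $M$ varies, finitely many of the elements $g$ generate the unit
ideal of $B$. Then $B$ is flat over the compositum of the corresponding rings
$C$.

$(3)\Rightarrow(4)$: Let $B$ be flat over the finitely generated subalgebra
$C$, which we may take to be normal. By Theorem \ref{union}, $B$ is a directed
union of finitely generated flat overrings $C_\lambda$ of $C$. Only finitely
many essential valuation rings of $C$ are not essential for $A$. None of these
contains $B$, for it would then be essential for $B$ and hence for $A$. So for
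large $\lambda$ none of them contains $C_\lambda$. Such a ring $C_\lambda$ is a
sublocalization of $A$ with $\LL(C_\lambda)$ finite, that is, an ideal
transform.

$(4)\Rightarrow(3)$: Some member $C$ of the union satisfies
$\F\subseteq\LL(C)$. By Theorem \ref{control}, all height-one primes of $C$ that
are lost in $B$ are coaffine. Hence $B$ is flat over $C$.

Finally, if $\LL(B)$ is finite, some member $C$ of the union in (4) has
$\LL(C)=\LL(B)$, and then $C=B$.
\end{proof}

\begin{dis}\label{star}
Let $A$ be an excellent domain and let $B=\bigcap_{P\in\mathcal P}A_P$ be a
sublocalization. Put $B^*=\bigcap_{P\in\mathcal P}A'_{A\setminus P}$, a
sublocalization of $A'$. Let $I$ run over the nonzero ideals of $A$ that are
contained in no member of $\mathcal P$. Then $B$ and $B^*$ are the directed
unions of the rings $T(I)$ and $T(IA')$, respectively. If $c\ne0$ satisfies
$cA'\subseteq A$, then $cB^*\subseteq B$ and $cT(IA')\subseteq T(I)$. Thus $B^*$
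is finite over $B$ when $B$ is Noetherian, and $T(IA')$ is finite over $T(I)$
when $T(I)$ is Noetherian.
\end{dis}

\begin{thm}\label{structure}
A sublocalization $B$ of an excellent domain $A$ is Noetherian if and only if
it is flat over a finitely generated $A$-subalgebra. An ideal transform of $A$
is Noetherian if and only if it is finitely generated over $A$.
\end{thm}

\begin{proof}
In both statements the condition is clearly sufficient. If $T(I)$ is
Noetherian, then so is its finite extension $T(IA')$. The latter is finitely
generated by Theorem \ref{normal}, and $T(I)$ is finitely generated by the
Artin--Tate lemma.

Let $B$ be Noetherian. Then $B^*=\sum_{i=1}^nBe_i$ with $e_1=1$. By Theorem
\ref{normal}, $B^*$ is flat over a finitely generated $A$-subalgebra $C^*$.
Write the products $e_ie_j$ and the generators of $C^*$ as $B$-linear
combinations of the $e_i$. Choose also finitely many generators for the module
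of $B$-linear relations among the $e_i$. Let $C\subseteq B$ be the $A$-algebra
generated by all the coefficients that occur.

Then $C_1=\sum Ce_i$ is a ring containing $C^*$, and $C_1\otimes_CB\cong B^*$.
Thus $C_1\otimes_CB$ is flat over $C_1$. By Ferrand's theorem \cite{Fe},
flatness of modules descends along a finite injective homomorphism of
Noetherian rings. Hence $B$ is flat over $C$.
\end{proof}

\begin{thm}\label{answer}
Let $A$ be an excellent domain. The following are equivalent.
\begin{enumerate}
\item Every sublocalization of $A$ is Noetherian.
\item Every ideal transform of $A$ is finitely generated over $A$.
\item $A[1/a]\cap A[1/b]$ is finitely generated over $A$ for all nonzero
$a,b\in A$.
\end{enumerate}
\end{thm}

\begin{proof}
It is well known that (2) and (3) concern the same rings. Indeed,
$A[1/a]\cap A[1/b]=T(aA+bA)$. Conversely, given $I$, take $0\ne a\in I$, and take
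$0\ne b\in I$ outside those associated primes of $aA$ that do not contain $I$.
For $x\in A[1/a]\cap A[1/b]$, the associated primes of $(A:_Ax)$ are associated
to $aA$ and contain $b$, so they contain $I$. Hence $T(I)=A[1/a]\cap A[1/b]$.

Theorem \ref{structure} gives $(1)\Rightarrow(2)$. Assume (2), and let $B$ be a
sublocalization. By Discussion \ref{star}, $B^*$ is integral over $B$ and is a
directed union of finitely generated ideal transforms of $A'$. By Theorem
\ref{normal}, $B^*$ is Noetherian and is flat over a finitely generated
$A$-subalgebra $C^*$. Being flat and integral over $B[C^*]$, it equals
$B[C^*]$. Thus $B^*$ is finite over $B$, and $B$ is Noetherian by the
Eakin--Nagata theorem.
\end{proof}

\begin{cor}
If $A$ is the coordinate ring of a complex affine variety with Kawamata log
terminal singularities, then every sublocalization of $A$ is Noetherian.
\end{cor}

\begin{proof}
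For every Weil divisor $D$ on $X=\Spec A$, the algebra
$\bigoplus_{n\ge0}\Gamma(X,\OO_X(nD))$ is finitely generated; this follows from
\cite{BCHM}, see \cite[Theorem 92]{Ko}. Every ideal transform of $A$ is a
homomorphic image of such an algebra with $D\ge0$.
\end{proof}

A finitely generated well-centered overring of an integrally closed domain is
flat \cite[Theorem 3.6]{HR}. For sublocalizations of a normal excellent domain,
finite generation is not needed.

\begin{cor}
Every well-centered sublocalization $B$ of a normal excellent domain $A$ is
flat.
\end{cor}

\begin{proof}
All ideals of $B$ are extended from $A$, so $B$ is Noetherian. Let $S=B_Q$ and
$R=A_{Q\cap A}$ for a prime $Q$ of $B$. Let $\m$ be the maximal ideal of $R$,
and let $k\subseteq l$ be the residue fields. Then $S$ is essentially of finite
type over $R$, with maximal ideal $\m S$. If $\dim S\le1$, then $S=R$ by
Discussion \ref{basic}(3).

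Otherwise choose $x,z\in\m S$ linearly independent modulo $\m^2S$, and
$l$-linear forms $\xi,\zeta$ on $\m S/\m^2S$ dual to them. For $t\in S$, the
element $x+tz$ has an associate $a\in\m$, and the residue of $t$ is
$\zeta(a)/\xi(a)$. So every element of $l$ is a quotient of two elements of the
finite-dimensional $k$-space $\xi(\m)+\zeta(\m)$. A valuation of $l$ over $k$
therefore takes only finitely many values, and is trivial. Thus $l$ is
algebraic over $k$, and $S=R$ by Zariski's Main Theorem.
\end{proof}

\begin{rem}
Theorems \ref{structure} and \ref{answer} fail for the domain $R$ of Example
\ref{nonexc}.
\end{rem}

Indeed, every Krull overring of a two-dimensional Noetherian domain is
Noetherian \cite{He}, so every sublocalization of $R$ is Noetherian. Let $P$
lie on the first branch, let $B=T(P)\subseteq\Lambda_2$, and let $M$ be the
center of $\Lambda_2$ on $B$. The ideal $PB_M$ has height at least two. If $B_M$
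were essentially of finite type over $R$, the dimension inequality would show
that it is quasi-finite over $R$. Zariski's Main Theorem would then give
$B_M=R$, which is false.

\section{Noetherian rings of invariants.}

For normal affine domains over a field, the rings that occur in Hilbert's
fourteenth problem are ideal transforms \cite{N1}, \cite{W}. We adapt this
reduction to algebras that may have zero divisors and nilpotents. Criteria for
finite generation of a subalgebra, under other hypotheses, are given by Onoda
\cite{On} and Hashimoto \cite{Ha}.

\begin{thm}\label{sub}
Let $k$ be an excellent ring, $A$ a finitely generated $k$-algebra, and $B$ a
Noetherian $k$-subalgebra. Assume that the $B$-module $A/B$ embeds in a direct
product of copies of one Noetherian $B$-algebra. Then $B$ is finitely generated
over $k$.
\end{thm}

\begin{proof}
It suffices to prove that $D=B/P$ is finitely generated for each minimal prime
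$P$. For then some finitely generated subalgebra of $B$ maps onto every
$B/P$, and a prime filtration shows that $B$ is a finite module over it.

Let $L$ be the field of fractions of $D$, and put $\Sigma=B\setminus P$. In a
Noetherian $B$-algebra the $\Sigma$-torsion is a finitely generated ideal.
Hence a single element $t\in\Sigma$ kills the $\Sigma$-torsion of $A/B$. Let
$\p_1,\dots,\p_r$ be the minimal primes of $A$ disjoint from $\Sigma$. There is
at least one, and they all lie over $P$. Put $A_i=(A/\p_i)'$, and let
$K_i\supseteq L$ be its field of fractions.

We claim that $D'=\bigcap_i(L\cap A_i)$. One inclusion is clear. Take an element
of the intersection and lift it to $y\in B_P\subseteq A_\Sigma$. Then $y$ is
integral over $A$ modulo each minimal prime of $A_\Sigma$, so it is integral
over $A$. Hence there are $s\in\Sigma$ and $a_n\in A$ with $sy^n=a_n/1$ for all
$n$. The class of $a_n$ in $A/B$ is $\Sigma$-torsion, so $ta_n\in B$. Thus $ts$
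multiplies every power of the given element into $D$. Since $D$ is Noetherian,
the claim follows.

The claim represents $D'$ as an intersection of finite character of rings
$V=W\cap L$, where $W$ is the localization of some $A_i$ at a height-one prime.
Every essential valuation ring of the Krull domain $D'$ is therefore of this
form \cite[Theorem 12.3]{M}. We show that such a ring $V$ is essentially of
finite type over $k$. The fields $L\subseteq K_i$ and
$\kappa(V)\subseteq\kappa(W)$ are finitely generated as fields over the images
of $k$. So there is a normal finitely generated $k$-subalgebra $C_0\subseteq V$,
with field of fractions $L$, on which the center $\q$ of $V$ has residue field
$\kappa(V)$. The dimension formula gives
$$
\hgt\q+\trdeg(K_i/L)=1+\trdeg(\kappa(W)/\kappa(V))\le1+\trdeg(K_i/L),
$$
where the inequality holds for any extension of valuations. Hence
$\hgt\q\le1$ and $V=(C_0)_\q$.

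By Noether normalization there is $0\ne f\in D$ such that $A_1[1/f]$ is finite
over a polynomial ring over $D[1/f]$. By the Artin--Tate lemma, $D[1/f]$ is
finitely generated over $k$, and so is $D'[1/f]$. Only finitely many height-one
primes $Q$ of $D'$ contain $f$. We can therefore choose a normal finitely
generated $k$-subalgebra $C\subseteq D'$ with $f\in C$, with $C[1/f]=D'[1/f]$,
and with $C_{Q\cap C}=D'_Q$ for each of these $Q$.

Then $D'$ is a sublocalization of $C$ in which only primes containing $f$ are
lost, so it is an ideal transform of $C$. It is integral over the Noetherian
ring $D[C]$. By Proposition \ref{local} and Theorem \ref{normal}, $D'$ is
finitely generated over $k$. By the Artin--Tate lemma, so is $D$.
\end{proof}

\begin{cor}
Let $k$ be an excellent ring. Each of the following rings $B$ is finitely
generated over $k$ if and only if it is Noetherian.
\begin{enumerate}
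\item The ring of invariants $A^G$ of any group $G$ of $k$-automorphisms of a
finitely generated $k$-algebra $A$.
\item The intersection $L\cap A$, where $A$ is a finitely generated $k$-domain
and $L$ is a subfield of its field of fractions $K$ containing the image of $k$.
\item The ring $\Gamma(X,\OO_X)$ of any scheme $X$ of finite type over $k$.
\end{enumerate}
\end{cor}

\begin{proof}
We check the hypothesis of Theorem \ref{sub}. In (1), the map
$a\mapsto(ga-a)_{g\in G}$ embeds $A/B$ in a product of copies of $A$. In (2),
$A/B$ embeds in the $L$-vector space $K/L$. In (3), take a finite affine cover
$\{U_i\}$ of $X$ and finite affine covers $\{U_{ijh}\}$ of the sets
$U_i\cap U_j$. Put $A=\prod\Gamma(U_i,\OO_X)$. The difference of the two
restriction maps embeds $A/B$ in $\prod\Gamma(U_{ijh},\OO_X)$.
\end{proof}

By Theorems \ref{structure} and \ref{answer}, an excellent domain whose ideal
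transforms are all Noetherian has only Noetherian sublocalizations. We do not
know whether this weaker statement holds for every Noetherian domain.

\begin{thebibliography}{EHKR}

\bibitem[AM]{AM} L. Angeleri H\"ugel, F. Marks, J. \v S\v tov\'\i\v cek,
R. Takahashi and J. Vit\'oria, {\it Flat ring epimorphisms and universal
localizations of commutative rings}, Q. J. Math. 71 (2020), 1489--1520.

\bibitem[AFH]{AFH} L. Avramov, H.-B. Foxby and B. Herzog, {\it Structure of
local homomorphisms}, J. Algebra 164 (1994), 124--145.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, {\it
Existence of minimal models for varieties of log general type}, J. Amer. Math.
Soc. 23 (2010), 405--468.

\bibitem[BFFU]{BFFU} S. Boucksom, T. de Fernex, C. Favre and S. Urbinati, {\it
Valuation spaces and multiplier ideals on singular varieties}, in: Recent
Advances in Algebraic Geometry, Cambridge Univ. Press, 2015, 29--51.

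\bibitem[B1]{B1} H. Brenner, {\it Rings of global sections in two-dimensional
schemes}, Beitr\"age Algebra Geom. 42 (2001), 443--450.

\bibitem[B2]{B2} H. Brenner, {\it The affine class group of a normal scheme},
Comm. Algebra 31 (2003), 2849--2867.

\bibitem[CP]{CP} F. Charles and B. Poonen, {\it Bertini irreducibility theorems
over finite fields}, J. Amer. Math. Soc. 29 (2016), 81--94.

\bibitem[CL]{CL} P. Charters and S. Loepp, {\it Semilocal generic formal
fibers}, J. Algebra 278 (2004), 370--382.

\bibitem[D]{D} E. D. Davis, {\it Overrings of commutative rings. II}, Trans.
Amer. Math. Soc. 110 (1964), 196--212.

\bibitem[EHKR]{EHKR} P. Eakin, W. Heinzer, D. Katz and L. J. Ratliff, {\it Note
on ideal-transforms, Rees rings, and Krull rings}, J. Algebra 110 (1987),
407--419.

\bibitem[ES]{ES} N. Epstein and J. Shapiro, {\it Perinormality---a
generalization of Krull domains}, J. Algebra 451 (2016), 65--84.

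\bibitem[Fe]{Fe} D. Ferrand, {\it Descente de la platitude par un homomorphisme
fini}, C. R. Acad. Sci. Paris S\'er. A 269 (1969), 946--949.

\bibitem[Fo]{Fo} R. Fossum, {\it The Divisor Class Group of a Krull Domain},
Springer, 1973.

\bibitem[GO]{GO} R. Gilmer and J. Ohm, {\it Integral domains with quotient
overrings}, Math. Ann. 153 (1964), 97--103.

\bibitem[Go]{Go} O. Goldman, {\it On a special class of Dedekind domains},
Topology 3 (1964), suppl. 1, 113--118.

\bibitem[Gr]{Gr} A. Grothendieck, {\it Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.

\bibitem[Ha]{Ha} M. Hashimoto, {\it A pure subalgebra of a finitely generated
algebra is finitely generated}, Proc. Amer. Math. Soc. 133 (2005), 2233--2235.

\bibitem[He]{He} W. Heinzer, {\it On Krull overrings of a Noetherian domain},
Proc. Amer. Math. Soc. 22 (1969), 217--222.

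\bibitem[HR]{HR} W. Heinzer and M. Roitman, {\it Well-centered overrings of an
integral domain}, J. Algebra 272 (2004), 435--455; arXiv:math/0306322.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), {\it Travaux de
Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas
quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem[J]{J} J.-P. Jouanolou, {\it Th\'eor\`emes de Bertini et applications},
Birkh\"auser, 1983.

\bibitem[Ka]{Ka} D. Katz, {\it On the number of minimal prime ideals in the
completion of a local domain}, Rocky Mountain J. Math. 16 (1986), 575--578.

\bibitem[Ke]{Ke} D. Keeler, {\it Ample filters of invertible sheaves}, J.
Algebra 259 (2003), 243--283; corrected version, arXiv:math/0108068.

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Exercises in the birational geometry of
algebraic varieties}, arXiv:0809.2579.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\it Birational Geometry of Algebraic
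Varieties}, Cambridge Univ. Press, 1998.

\bibitem[L]{L} J. Lipman, {\it Desingularization of two-dimensional schemes},
Ann. of Math. 107 (1978), 151--207.

\bibitem[M]{M} H. Matsumura, {\it Commutative Ring Theory}, Cambridge Univ.
Press, 1986.

\bibitem[N1]{N1} M. Nagata, {\it A treatise on the 14-th problem of Hilbert},
Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 30 (1956), 57--70.

\bibitem[N2]{N2} M. Nagata, {\it Local Rings}, Interscience, 1962.

\bibitem[On]{On} N. Onoda, {\it Subrings of finitely generated rings over a
pseudo-geometric ring}, Japan. J. Math. 10 (1984), 29--53.

\bibitem[Re]{Re} D. Rees, {\it On a problem of Zariski}, Illinois J. Math. 2
(1958), 145--149.

\bibitem[Ri]{Ri} F. Richman, {\it Generalized quotient rings}, Proc. Amer. Math.
Soc. 16 (1965), 794--799.

\bibitem[W]{W} J. Winkelmann, {\it Invariant rings and quasiaffine quotients},
Math. Z. 244 (2003), 163--174.

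\end{thebibliography}

\end{document}
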